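\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=100pt]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\hq}{\hat q}
\newcommand{\htau}{\hat\tau}
\newcommand{\hsig}{\hat\sigma}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
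\DeclareMathOperator{\Frac}{Frac}

\title{Isogeny Covariant Delta Modular Forms of Anderson Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09, 11F52, 14G17, 14L24, 14B20.}
\keywords{Jet spaces, Drinfeld module, Anderson module, $\delta$-modular form,
Hecke correspondence}

\begin{document}

\begin{abstract}
We classify the isogeny covariant $\delta$-modular forms, of all orders and
weights, on versal families of abelian Anderson modules that have a
supersingular point. Every such form is a polynomial in the crystalline
Frobenius, its inverse and their $\phi$-conjugates, acting on a thickening of
de Rham cohomology. More precisely, the forms are the invariants of a jet
group of $\GL_r$ on a product of affine Schubert cells. We prove the same for
forms with poles, which determines the function field of the quotient of the
moduli space by Hecke correspondences in $\delta$-geometry.

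For Drinfeld modules of rank $r$, the ring of covariant forms is the
Pl\"ucker algebra of a Grassmannian. The quotient is $\delta$-rational, with
$r-1$ free generators of order $r+1$, and these classify the filtered
isocrystals of Drinfeld modules in general position.
\end{abstract}

\maketitle

\section{Introduction}

No nonconstant rational function on the $j$-line is constant on isogeny
classes of elliptic curves, since these classes are Zariski dense. The
situation changes when derivatives are allowed. Over a differential field of
characteristic zero, the expression
$$
\frac{j'''}{j'}-\frac32\left(\frac{j''}{j'}\right)^2
+\frac{j^2-1968j+2654208}{2j^2(j-1728)^2}\,(j')^2
$$
takes the same value on isogenous curves. Buium \cite{Bu1} used such
functions to form quotients of moduli spaces by isogeny in differential
algebraic geometry.

In the arithmetic theory \cite{Bu2}, a Fermat quotient operator $\delta$
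takes the place of the derivation. The construction of quotients by Hecke
correspondences is one of its main goals \cite{Bu4}. The homogeneous
coordinates of such a quotient are the \emph{isogeny covariant
$\delta$-modular forms}, the first of which is the form $f_{\mathrm{jet}}$
of \cite{Bu3}. Their structure for elliptic curves was worked out by Buium
and Barcau \cite{Bu3,Bar,Bu4}. The Siegel case was taken up in \cite{BB}.
There Buium and Vasiu \cite{BV} proved that the quotient of $\mathcal A_g$
has the same dimension as $\mathcal A_g$, which was a main problem left open
in \cite{BB}.

Borger and Saha \cite{BS} brought $\delta$-geometry to Drinfeld modules, and
Pandit and Saha \cite{PS1,PS2} extended it to the higher dimensional modules
of Anderson \cite{And}. These articles determine the $\delta$-characters of a
fixed module and attach an isocrystal to them. As the module varies, the
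coefficients of the characters become $\delta$-functions on the moduli space.
In Section 9 of \cite{PS1}, $r-1$ such functions are shown to cut out the
canonical lifts among Drinfeld modules of rank $r$, and they are put forward
as the analogue of $f_{\mathrm{jet}}$. This leads to the question of finding
all the covariant forms, and the quotient that they define. To our knowledge
the answer was not known even for Drinfeld modules of rank $2$.

In this article we answer the question for Anderson modules of any rank and
dimension. A feature with no counterpart for abelian varieties is that the
coefficient ring need not act on the Lie algebra by scalars. Because of this
the answer is governed by the invariant theory of a non-reductive group, and
de Rham cohomology has to be replaced by a thickening of it.

Let us fix the notation needed for the statements. Let $A$ be the ring of
functions on a smooth, projective, geometrically connected curve over $\FF_q$
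that are regular away from a point $\infty$. Let $\fp\subset A$ be a maximal
ideal with residue field $\FF_{\hq}$, and let $z\in\fp\setminus\fp^2$. Put
$k=\bar\FF_q$, $R=k[[\pi]]$ and $K=k((\pi))$. We have the characteristic map
$\theta:A\to\hat A=\FF_{\hq}[[z]]\to R$ with $\theta(z)=\pi$. The lift of
Frobenius $\phi$ on $R$ fixes $\pi$ and is the $\hq$-th power map on $k$. A
subscript $K$ means that $\pi$ is inverted, and a bar over a module or a
formal scheme denotes its reduction modulo $\pi$.

Let $S=\Spf B$ be smooth over $R$ with connected special fibre. Let $E$ be an
abelian Anderson $A$-module of rank $r$ and dimension $d$ over $S$. Then $z$
acts on $\Lie E$ by $\pi+V$ with $V$ nilpotent. We assume that $E$ has
\emph{type} $\mu=(\mu_1\ge\dots\ge\mu_r\ge0)$. This means that, locally on
$S$, the matrix $V$ has a Jordan form with blocks of sizes $\mu_i$. Drinfeld
modules have type $(1,0,\dots,0)$. Put
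$$
m=\mu_1,\qquad \eps=z-\pi,\qquad C_m=C[\eps]/(\eps^m)\ \text{ for a ring }C.
$$
In Section \ref{sec:sht} we attach to $E$ a locally free $B_m$-module
$\cH(E)$ of rank $r$. Its reduction modulo $\eps$ is the de Rham cohomology
of $E$, and it contains the $B$-dual $\omega(E)$ of $\Lie E$. After shrinking
$S$ we fix \'etale coordinates on $S$ and a \emph{frame}, that is, a basis
$e_1,\dots,e_r$ of $\cH(E)$ such that the $\eps^{m-\mu_i}e_i$ generate
$\omega(E)$. Consider the algebraic groups
$$
G(C)=\GL_r(C_m),\qquad
P(C)=\{g\in G(C)\mid g_{ij}\in(\eps^{\mu_j-\mu_i})\text{ for }i>j\}.
$$
Then $P$ is the stabilizer of $\omega(E)$, and $X=G/P$ is the Schubert cell
of type $\mu$ in the affine Grassmannian of $\GL_r$.

Let $J^nS=\Spf B^n$ be the $n$-th arithmetic jet space. A point $x\in S(R)$
has a canonical lift $\nabla x\in J^nS(R)$, and we write $f(x)$ for
$f(\nabla x)$. A \emph{weight} is a finite dimensional algebraic
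representation $(\rho,W)$ of $P^{n+1}$ over $K$. A prime-to-$\fp$ isogeny
$E_x\to E_y$ induces an isomorphism $\cH(E_y)\to\cH(E_x)$, whose matrix lies
in $P(R)$.

\begin{definition}
A \emph{covariant $\delta$-rational form} of order $\le n$ and weight $\rho$
is an element $f\in W\otimes_K\Frac B^n$ such that
$$
f(x)=\rho(\gamma,\phi\gamma,\dots,\phi^n\gamma)\,f(y)
$$
for all $x,y\in S(R)$ at which $f$ is defined and all prime-to-$\fp$
isogenies $E_x\to E_y$ with matrix $\gamma$. If $f\in W\otimes_KB^n_K$, we
call it a \emph{covariant $\delta$-modular form}.
\end{definition}

A weight defines a homogeneous vector bundle $\cW$ on $X^{n+1}$. Its sections
are the maps $F:G^{n+1}\to W$ with $F(g\gamma)=\rho(\gamma)^{-1}F(g)$ for
$\gamma\in P^{n+1}$, and $G$ acts on them diagonally. Let $\Phi\in G(B^1_K)$
be the matrix of the crystalline Frobenius of $\cH(E)$, and put
$$
\Phi_0=1,\qquad \Phi_i=\Phi\,\phi(\Phi)\cdots\phi^{i-1}(\Phi).
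$$
We call $E$ \emph{versal} if its Kodaira--Spencer map to the tangent space of
$X$ is surjective. This notion and that of a supersingular point are made
precise in Definition \ref{def:versal}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $E/S$ be versal with a supersingular point. For every $n$ and every
weight $\rho$, the map
$$
F\longmapsto F(\Phi_0,\dots,\Phi_n)
$$
is a bijection from the $G$-invariant rational sections of $\cW$ to the
covariant $\delta$-rational forms of order $\le n$ and weight $\rho$. It
identifies $H^0(X^{n+1},\cW)^G$ with the space of covariant $\delta$-modular
forms, and this space is finite dimensional.
\end{theorem}

For $A=\FF_q[t]$ we check the hypotheses, for every $\fp$ and every nilpotent
Jordan matrix $V$, on the families
\begin{equation}\label{eq:standard}
\varphi_E(t)=(\theta(t)+V)+A_1\tau+\dots+A_s\tau^s,\qquad
A_i\in\Mat_d,\quad A_s\in\GL_d .
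\end{equation}
For $d=1$ this is the family of all Drinfeld modules of rank $s$, which is
the one considered in \cite{PS1}.

For Drinfeld modules the invariants can be written down. Let $\chi$ be the
character of $P$ given by $\gamma e_1=\chi(\gamma)e_1$, so that $\chi(\gamma)$
is the derivative of the isogeny. Let $I^n(\ell;w_0,\dots,w_n)$ be the space
of covariant $\delta$-modular forms of weight
$\det(\gamma_0)^\ell\prod_i\chi(\gamma_i)^{-w_i}$. Let $I^n$ be the direct
sum of these spaces over all integers $\ell$ and $w_i$.

\begin{theorem}\label{thm:drinfeld}
Let $E/S$ be a versal family of Drinfeld modules of rank $r\ge2$ with a
supersingular point. Then the $K$-algebra $I^n$ is generated by the forms
$$
f_{i_1,\dots,i_r}=\det(\Phi_{i_1}e_1,\dots,\Phi_{i_r}e_1),\qquad
0\le i_1<\dots<i_r\le n,
$$
and the Pl\"ucker relations generate all relations among them. The dimension
of $I^n(\ell;w_0,\dots,w_n)$ is the number of semistandard tableaux with $r$
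rows of length $\ell$ and content $(w_0,\dots,w_n)$.
\end{theorem}

Let $\cK^n\subset\Frac B^n$ be the field of covariant $\delta$-rational forms
of trivial weight. These are the $\delta$-rational functions that are
constant on prime-to-$\fp$ isogeny classes. The union of the $\cK^n$ is the
function field of the quotient of $S$ by Hecke correspondences.

\begin{theorem}\label{thm:quotient}
Let $E/S$ be versal with a supersingular point.
\begin{enumerate}
\item We have $\cK^n\simeq K(X^{n+1})^G$. For large $n$ its transcendence
degree over $K$ is
$$
(n+1)\sum_{i<j}(\mu_i-\mu_j)-(r^2-1)(\mu_1-\mu_r).
$$
\item Suppose that $\mu=(d,0,\dots,0)$ and $r\ge2$. There is a tuple
$\mathbf j$ of $d(r-1)$ elements of $\cK^{r+1}$ such that, for every $n$, the
entries of the $\phi^i(\mathbf j)$ with $0\le i\le n-r-1$ are algebraically
independent and generate $\cK^n$ over $K$.
\item In the situation of (2), let $x,y\in S(R)$ be points at which any $r$
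of the vectors $\Phi_0e_1,\dots,\Phi_{r+1}e_1$ form a basis. Then
$\mathbf j(x)=\mathbf j(y)$ if and only if the filtered isocrystals
$(\cH_K,\Phi\phi,\omega_K)$ of $E_x$ and $E_y$ are isomorphic over $K_m$.
\end{enumerate}
\end{theorem}

The coefficient of $n+1$ in (1) is $\dim X$, the number of moduli. Thus the
quotient has the same dimension as the moduli space, which is the analogue of
the theorem of Buium and Vasiu. In (2), only $r-1$ of the $d(r-1)$ generators
come from de Rham cohomology. All our statements have coefficients in $K$; we
do not determine the forms with coefficients in $R$ or $k$.

The proof of Theorem \ref{thm:main} has three steps. Near any point, a
covariant form is an analytic function of the periods, and this function is
invariant under endomorphisms of the special fibre. At a canonical lift these
endomorphisms are dense in a group containing a contracting torus, which
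forces the function to be algebraic. A Wronskian type argument then carries
algebraicity to a supersingular point, where the endomorphisms are dense in
all of $G$.

The construction of covariant forms from crystalline Frobenius, and the use
of homogeneity at a canonical lift, go back to Buium and Barcau
\cite{Bu3,Bar}; see also \cite{BV}. The use of stabilizers of supersingular
points follows Chai \cite{Ch}. The period map is that of Gross--Hopkins
\cite{GH}, Genestier--Lafforgue \cite{GL} and Hartl \cite{H1}. We prove what
we need about it directly.

\section{Shtukas and lifting of isogenies}\label{sec:sht}

\subsection{Motives and local shtukas}
Let $C$ be a noetherian, flat, $\pi$-adically complete $R$-algebra. Maps
between such rings are only required to be $\FF_{\hq}[[\pi]]$-linear, so that
lifts of Frobenius are allowed. Let $\Lambda$ be the $\pi$-adic completion of
$A\otimes_{\FF_q}C$. Let $\sigma$ be the endomorphism of $\Lambda$ that is
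the identity on $A$ and the $q$-th power map on $C$. Let $J\subset\Lambda$ be
the invertible ideal generated by the $a\otimes1-1\otimes\theta(a)$. Since
$A$ is \'etale over $\FF_q[z]$ at $\fp$, we have $\Lambda/J^m=C_m$.

Abelian Anderson modules over $\Spf C$, and their morphisms, are compatible
systems over the rings $C/\pi^l$. We use the following facts from Sections 2
and 3 of \cite{H2}. The motive $M=M(E)$ is a projective $\Lambda$-module of
rank $r$ with an injective map $\tau:\sigma^*M\to M$. The cokernel $\omega$
of $\tau$ is the dual of $\Lie E$, and it is projective over $C$. The
contravariant functor $E\mapsto M(E)$ is fully faithful. A
\emph{prime-to-$\fp$ isogeny} is a morphism that induces an isomorphism on
$M/\fp M$.

The \emph{local shtuka} of $E$ is $\hat M=M\otimes_\Lambda C[[z]]$, where $A$
maps to $\FF_{\hq}[[z]]\subset C[[z]]$. It carries the map
$\htau=\tau^{\deg\fp}$, which is semilinear for $\hsig=\sigma^{\deg\fp}$. For
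$0<i<\deg\fp$ the ideal $\sigma^i(J)$ generates the unit ideal of $C[[z]]$.
Hence the cokernel of $\htau$ on $\hat M$ is again $\omega$.

By a \emph{shtuka} we mean either a motive, or a finite free
$C[[z]]$-module with a $\hsig$-linear map whose linearization is injective.
In both cases we require the cokernel $\omega$ to be projective over $C$ and
killed by $J^m$. In the next definition and in Lemmas \ref{lem:crystal} and
\ref{lem:step} we treat the two kinds together, and write $\sigma,\tau,q$ for
$\hsig,\htau,\hq$ in the local case. Put
$$
D=\tau(\sigma^*M)\simeq\sigma^*M,\qquad \cH(M)=D/J^mD.
$$
We have $D\subset M\subset J^{-m}D$. Multiplication by $\eps^m$ identifies
$J^{-m}D/D$ with $\cH(M)$, and so embeds $\omega=M/D$ in $\cH(M)$. The
quotient $D/J^mM$ is projective over $C$. A motive and its local shtuka give
the same pair $\omega\subset\cH$.

Suppose that $E$ has type $\mu$. Locally on $\Spf C$ we can lift the
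generators of the Jordan blocks of $\omega$ to $\hat M$, and complete them to
a basis $n_1,\dots,n_r$ by vectors that map to zero in $\omega$. Then the
$\eps^{\mu_i}n_i$ form a frame. Hence frames exist locally.

The module $\sigma^*M$ over $B$ has a unique $A$-linear connection relative
to $R$ for which the elements $\sigma^*n$, $n\in M$, are horizontal. It
descends to $\cH(E)$. Let $\Upsilon\in\Lie G\otimes\Omega_{B/R}$ be its matrix
in the frame.

\begin{definition}\label{def:versal}
The family $E/S$ is \emph{versal} if, at every closed point of $\bar S$, the
form $\Upsilon$ maps the tangent space onto $\Lie G/\Lie P$. A closed point
of $\bar S$ is \emph{supersingular} if the fibre of $E$ there has a model
over a finite field whose Frobenius endomorphism lies in $A$.
\end{definition}

\begin{remark}\label{rem:frame}
A change of frame by $\gamma\in P(B)$ preserves versality. It replaces $f$ by
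$\rho(\gamma,\dots,\phi^n\gamma)^{-1}f$ and $\Phi_i$ by
$\gamma^{-1}\Phi_i\phi^i(\gamma)$. So Theorem \ref{thm:main} does not depend
on the frame, and the forms $F(\Phi_0,\dots,\Phi_n)$ glue. Therefore the
theorem holds on any smooth $S$ with connected special fibre, affine or not:
one applies it on an affine neighbourhood of a supersingular point.
\end{remark}

\subsection{Morphisms modulo $\pi$}
The next lemma is a form of Dwork's trick; compare \cite{GL,H1}.

\begin{lemma}\label{lem:crystal}
Let $M,M'$ be shtukas of the same kind over $C$. Every morphism
$u:\bar M'\to\bar M$ induces a $C_m$-linear map
$[u]:\cH(M')_K\to\cH(M)_K$ with the following properties.
\begin{itemize}
\item[(i)] The rule $u\mapsto[u]$ is $A$-linear. It is compatible with
composition, base change and passage to local shtukas. The denominator of
$[u]$ is bounded in terms of $m$.
\item[(ii)] Let $\tilde u:M'\to M$ be a linear lift of $u$ that commutes with
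$\tau$ modulo $\pi^l$, where $l>2m$. Then
$[u]\equiv\sigma^*\tilde u\bmod\pi^{l+1}$. In particular, if $\tilde u$ is a
morphism then $[u]$ is the map that it induces.
\end{itemize}
\end{lemma}

\begin{proof}
For $i\ge1$ the cokernel of $\sigma^{i*}\tau$ is killed by
$(z-\pi^{q^i})^m$. The image of this element in $C_m$ is
$(\pi-\pi^{q^i}+\eps)^m$, which divides $\pi^{2m}$. Hence, modulo $J^m$, the
map $\tau_i=\sigma^*\tau\circ\dots\circ\sigma^{i*}\tau$ has an inverse with
denominator $\pi^{2mi}$. Choose a linear lift $\tilde u$ of $u$ and put
$$
u_i=\tau_i\circ\sigma^{(i+1)*}\tilde u\circ(\tau_i')^{-1}:
\cH(M')_K\longrightarrow\cH(M)_K .
$$
Then $u_0=\sigma^*\tilde u$, and
\begin{equation}\label{eq:telescope}
u_i-u_{i-1}=\tau_{i-1}\circ
\sigma^{i*}\big(\tau\circ\sigma^*\tilde u-\tilde u\circ\tau'\big)
\circ(\tau_i')^{-1}.
\end{equation}
If $\tilde u$ commutes with $\tau$ modulo $\pi^l$, the right side is
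divisible by $\pi^{lq^i-2mi}$. This always holds with $l=1$. So
$[u]=\lim u_i$ exists and has bounded denominator. For $l>2m$ and $i\ge1$ we
have $lq^i-2mi\ge l+1$, which gives (ii).

Changing the lift changes $u_i$ by a multiple of $\pi^{q^{i+1}-2mi}$, so the
limit does not depend on the lift. Now (i) follows from the formula for
$u_i$. For the passage to local shtukas, note that the local approximations
are a subsequence of the global ones.
\end{proof}

The next two statements are versions of Grothendieck--Messing theory and of
Drinfeld's rigidity lemma; compare \cite{Ka}.

\begin{lemma}\label{lem:step}
Let $M,M'$ be shtukas over $R$. Let $u:M'/\pi^l\to M/\pi^l$ be a morphism,
with $l\ge1$, and let $\tilde u$ be a linear lift of it. If $\sigma^*\tilde u$
maps $\omega'$ into $\omega$ modulo $\pi^{l+1}$, then $u$ lifts to a morphism
modulo $\pi^{l+1}$.
\end{lemma}

\begin{proof}
We work modulo $\pi^{l+1}$. Since $ql\ge l+1$, the map
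$\sigma^*\tilde u:D'\to D$ depends only on $u$. It extends to a map
$J^{-m}D'\to J^{-m}D$, which by hypothesis restricts to a map $u^+:M'\to M$.
The maps $u^+\bmod\pi^l$ and $u$ agree on $D'$, so they are equal. Hence
$\sigma^*u^+=\sigma^*\tilde u$. This says that $u^+$ commutes with $\tau$.
\end{proof}

For $x\in S(R)$ write $M_x=M(E_x)$, and for $N\ge1$ put
$$
\Gamma_N(x)=1+z^N\End(\bar M_x).
$$

\begin{proposition}\label{prop:lift}
Let $x\in S(R)$ and $l>2m$. The following holds for all large $N$. Let
$y,y'\in S(R)$ be congruent to $x$ modulo $\pi^l$, and regard
$u\in\Gamma_N(x)$ as a morphism $\bar M_{y'}\to\bar M_y$. If the matrix of
$[u]:\cH(E_{y'})_K\to\cH(E_y)_K$ lies in $P(K)$, then it is the matrix of a
prime-to-$\fp$ isogeny $E_y\to E_{y'}$.
\end{proposition}

\begin{proof}
Put $M=M_x/\pi^l=M_y/\pi^l=M_{y'}/\pi^l$, and choose $i$ with $q^i\ge l$. The
$q^i$-th power map of $R/\pi^l$ factors through $k$. So every
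$v\in\End(\bar M_x)$ gives an endomorphism $\sigma^{i*}v$ of $\sigma^{i*}M$.
The morphism $\tau^i:\sigma^{i*}M\to M$ is injective, and its cokernel is
killed by $z^N$ for large $N$. Then
$\tau^i\circ\sigma^{i*}v\circ z^N\tau^{-i}$ is an endomorphism of $M$ lifting
$z^Nv$. Hence $u$ lifts modulo $\pi^l$.

By Lemma \ref{lem:crystal}(ii) the map $[u]$ is integral, and the hypothesis
of Lemma \ref{lem:step} holds. Repeating this, we lift $u$ modulo all powers
of $\pi$. The lift is an isomorphism modulo $\fp$, because it is the identity
modulo $(z,\pi)$.
\end{proof}

\section{Jet spaces and the period map}\label{sec:jets}

Let $T=(T_1,\dots,T_\nu)$ be the \'etale coordinates on $S$. We recall that
$B^n=B\langle T^{[1]},\dots,T^{[n]}\rangle$, where $T^{[0]}=T$ and
$$
\phi^i(T)=\sum_{j\le i}\pi^j(T^{[j]})^{\hq^{\,i-j}};
$$
see \cite{Bu2,Bor,BS}. In particular $B^n$ is a noetherian domain, and
$T,\phi(T),\dots,\phi^n(T)$ are \'etale coordinates on its generic fibre.

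Let $\eta=(\eta_0,\dots,\eta_n)$, where each $\eta_i$ is a tuple of
variables. For a tuple $c$ of elements of $K$ put
$\nabla c=(c,\phi c,\dots,\phi^nc)$.

\begin{lemma}\label{lem:dense}
A convergent power series in $\eta$ over $K$ that vanishes at $\nabla c$ for
all small $c$ is zero.
\end{lemma}

\begin{proof}
The infinite ring $\FF_q[[\pi]]$ is fixed by $\phi$. Scaling $c$ by its
elements, we reduce to a homogeneous polynomial. Choose
$\zeta_0,\dots,\zeta_n\in k$ linearly independent over $\FF_{\hq}$. Take
$c=\sum\zeta_jc_j$, where the tuples $c_j$ have entries in $\FF_q[[\pi]]$.
The Moore matrix $(\zeta_j^{\hq^i})$ is invertible, so the resulting points
$\nabla c$ are Zariski dense.
\end{proof}

Fix $l>\max(n,2m)$. There is a unique $R$-algebra map
$$
\ft:B^n\longrightarrow B^n\langle\eta\rangle,\qquad
\ft\equiv\mathrm{id}\bmod\pi,\qquad
\ft(\phi^iT)=\phi^iT+\pi^l\eta_i .
$$
Indeed, solving these equations successively shifts $T^{[i]}$ by a polynomial
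divisible by $\pi^{l-i}$, and the shift lifts uniquely to $B^n$ by
\'etaleness.

For $x\in S(R)$ and $f\in B^n_K$, let $f_x\in K\langle\eta\rangle$ be the
specialization of $\ft(f)$ at $\nabla x$. This is the Taylor expansion of $f$
at $\nabla x$. So $f\mapsto f_x$ is injective, and it extends to fraction
fields. Let $\Delta_x$ be the set of $y\in S(R)$ congruent to $x$ modulo
$\pi^l$. Such a point has a coordinate $c\in R^\nu$, defined by
$T(y)=T(x)+\pi^lc$, and
$$
f_y(\eta)=f_x(\eta+\nabla c).
$$
By Lemma \ref{lem:dense}, an element of $B^n_K$ that vanishes on $\Delta_x$
is zero.

Let $M$ be the motive of $E$, pulled back to $B^n$. Modulo $\pi$ we have
$\phi^{i*}M=\hsig^{i*}M$, so $\htau^i$ is a morphism from the reduction of
$\phi^{i*}M$ to that of $M$. We define the \emph{crystalline Frobenius}
$\Phi$ to be the matrix of $[\htau]$. Then $\Phi_i$ is the matrix of
$[\htau^i]$. It is invertible over $B^n_K$, because $z^N\htau^{-i}$ is a
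morphism modulo $\pi$ for large $N$. By functoriality, a prime-to-$\fp$
isogeny $E_x\to E_y$ with matrix $\gamma$ gives
\begin{equation}\label{eq:functorial}
\Phi_i(x)\,\phi^i(\gamma)=\gamma\,\Phi_i(y).
\end{equation}

Similarly, let $\Pi_i\in G(B^n\langle\eta\rangle_K)$ be the matrix of
$$
[\htau^i]:\cH(\ft^*\phi^{i*}M)_K\longrightarrow\cH(M)_K .
$$
Let $\Pi=(\Pi_0,\dots,\Pi_n)$, and let
$\Pi_x\in G^{n+1}(K\langle\eta\rangle)$ be its specialization at $\nabla x$.
Write $g_x$ for the component of $\Pi_x$ with $i=0$. It depends only on
$\eta_0$, and $g_x(0)=1$. If $y\in\Delta_x$ has coordinate $c$, then
$g_x(y):=g_x(c)$ is the matrix of $[\mathrm{id}]:\cH(E_y)_K\to\cH(E_x)_K$.
Lemma \ref{lem:crystal}(i) gives
\begin{gather}
\Pi_x(\eta)=\big(g_x(\eta_0)\,(\Phi_i)_x(\eta)\big)_i
=\big(\Phi_i(x)\,g_x^{\phi^i}(\eta_i)\big)_i,\label{eq:Pi}\\
\Pi_y(\eta)=g_x(y)^{-1}\,\Pi_x(\eta+\nabla c).\label{eq:recentre}
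\end{gather}
Here $g_x^{\phi^i}$ is obtained by applying $\phi^i$ to the coefficients of
$g_x$. We write $\bar g_x$ and $\bar\Pi_x$ for the induced maps to $X$ and
$X^{n+1}$, and call $\bar\Pi_x$ the \emph{period map} at $x$.

\emph{From here to the end of Section \ref{sec:class} we assume that $E/S$ is
versal.}

\begin{lemma}\label{lem:submersion}
The maps $\bar g_x$ and $\bar\Pi_x$ are submersions at the origin.
\end{lemma}

\begin{proof}
To compute $g_x$, choose a lift $\tilde u$ of the identity which is also the
identity at $\eta_0=0$. By \eqref{eq:telescope} we have
$g_x\equiv\sigma^*\tilde u\bmod(\eta_0)^2$. The map $\sigma^*\tilde u$ is
horizontal, so the derivative of $g_x$ at $0$ is $\pi^l\Upsilon(x)$. By
versality it maps onto $(\Lie G/\Lie P)_K$. The claim for $\bar\Pi_x$ follows
from the last expression in \eqref{eq:Pi}.
\end{proof}

\begin{corollary}\label{cor:easy}
Let $F$ be a $G$-invariant rational section of $\cW$. Then
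$f=F(\Phi_0,\dots,\Phi_n)$ is a well defined covariant $\delta$-rational
form, and it is nonzero if $F$ is. It is defined at $x\in S(R)$ if and only
if $F$ is regular at $\bar\Pi_x(0)$.
\end{corollary}

\begin{proof}
Consider the map $G\times\Spec B^n_K\to X^{n+1}$ given by $(g\Phi_iP)_i$. By
\eqref{eq:Pi} the germ of $\bar\Pi_x$ factors through it. So its derivative at
$(1,\nabla x)$ is surjective, and it is flat there. The pullback of $F$ is
$f$, by $G$-invariance. Faithful flatness of the map of local rings gives all
the claims except covariance, which follows from \eqref{eq:functorial}.
\end{proof}

\section{Supersingular points and canonical lifts}\label{sec:special}

We regard $K_m$ and $\Mat_r(K_m)$ as affine spaces over $K$. The reason that
the whole jet group $G$ appears in Theorem \ref{thm:main} is the following.

\begin{lemma}\label{lem:A}
The image of $A$ is Zariski dense in $K_m$. Hence the Zariski closure of an
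$A$-submodule of $\Mat_r(K_m)$ is its $K_m$-span.
\end{lemma}

\begin{proof}
Let $Q\ge m$ be a power of $q$. Then $z^Q$ maps to $\pi^Q$. So the image of
$A$ contains $\bigoplus_{i<m}\FF_q[\pi^Q](\pi+\eps)^i$, and the
$(\pi+\eps)^i$ with $i<m$ form a $K$-basis of $K_m$.
\end{proof}

\begin{proposition}\label{prop:ss}
If $x\in S(R)$ lifts a supersingular point, then $[\Gamma_N(x)]$ is Zariski
dense in $\Mat_r(K_m)$ for every $N$.
\end{proposition}

\begin{proof}
Let $L=\Frac A$. Let $M_1$ be a model of $\bar M_x$ over $\FF_{q^e}$ on which
$\tau^e\in A$. Conjugation by $\tau$ is a semilinear action of
$\mathrm{Gal}(\FF_{q^e}/\FF_q)$ on the algebra of linear endomorphisms of
$M_1\otimes_AL$ over the field $L\otimes\FF_{q^e}$. By Galois descent the
fixed ring $\mathcal D$ is central simple of dimension $r^2$ over $L$. It is
contained in $\End(\bar M_x)\otimes_AL$.

The algebra map $\mathcal D\otimes_LK_m\to\Mat_r(K_m)$ is bijective modulo
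$\eps$, by simplicity and a dimension count. Hence it is surjective. Now
apply Lemma \ref{lem:A} to $[z^N\End(\bar M_x)]$.
\end{proof}

We divide $r\times r$ matrices into blocks by grouping the indices with equal
$\mu_i$. Write $a^\mu=\mathrm{diag}(a^{\mu_1},\dots,a^{\mu_r})$, and define
the cocharacter $\lambda(c)=c^{-\mu}$ of $P$.

\begin{proposition}\label{prop:CL}
There exist $x\in S(R)$ and $\psi\in\End(\bar M_x)$ such that, after a change
of frame,
\begin{itemize}
\item[(i)] $\Phi_i(x)=(\pi+\eps)^{i\mu}$ for all $i$;
\item[(ii)] $[\psi]$ is block diagonal, and the $K_m$-algebra that it
generates contains $\lambda(K^\times)$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: an ordinary point.} Lift the frame to a basis $e_i$ of the
image of $\htau$ in $\hat M$. Then the $n_i=\eps^{-\mu_i}e_i$ form a basis of
$\hat M$. In this basis $\htau$ has matrix $\eps^\mu\beta$, with
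$\beta\in\GL_r(B[[z]])$. The vectors $\htau(n_j)=\sum_i\beta_{ij}e_i$ are
horizontal, so
\begin{equation}\label{eq:beta}
\Upsilon=-d\beta\cdot\beta^{-1}.
\end{equation}
Let $P_0\subset\GL_r$ be the block upper triangular subgroup, which is the
image of $P$ modulo $\eps$. By \eqref{eq:beta} and versality, the map
$\bar S\to P_0\backslash\GL_r$ given by $\beta\bmod(\pi,z)$ is smooth. Hence
it is dominant.

Call $j\in\{1,\dots,r\}$ a \emph{break} if $j=r$ or
$\mu_{r-j}>\mu_{r-j+1}$. The nonvanishing of the lower right $j\times j$
minors, for all breaks $j$, defines a nonempty open subset of
$P_0\backslash\GL_r$. Choose a closed point of $\bar S$ that maps into it,
and let $M_0$ be the local shtuka over $k[[z]]$ at that point.

\emph{Step 2: $M_0\simeq(k[[z]]^r,z^\mu\hsig)$.} The shtuka $M_0$ has the
following property.
\begin{itemize}
\item[$(*)$] For every break $j$, the operator
$z^{-(\mu_r+\dots+\mu_{r-j+1})}\wedge^j\htau$ on $\wedge^jM_0$ is not
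topologically nilpotent.
\end{itemize}
Indeed, modulo $z$ its image is the line through
$n_{r-j+1}\wedge\dots\wedge n_r$, and it acts on this line through the chosen
minor.

Let $j_1$ be the smallest break. The Fitting decomposition for
$z^{-\mu_r}\htau$ gives $M_0=M_1\oplus M_2$, where this operator is bijective
on $M_1$ and topologically nilpotent on $M_2$. The operator has rank $j_1$
modulo $z$. So $M_1$ has rank at most $j_1$, and equality holds by $(*)$. By
Lang's theorem $M_1$ has a basis on which $\htau$ acts by $z^{\mu_r}$.

The elementary divisors of $\htau$ on $M_2$ are given by the remaining
$\mu_i$. Hence the operator in $(*)$ is divisible by $z$ on
$\wedge^aM_1\otimes\wedge^{j-a}M_2$ when $a<j_1$. It follows that $M_2$ also
satisfies $(*)$, and we conclude by induction on the rank.

\emph{Step 3: the canonical lift.} Let
$M^{\mathrm{can}}=(R[[z]]^r,\eps^\mu\hsig)$, with its evident frame. Suppose
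that we have $y\in S(R)$ and an isomorphism
$\alpha:M^{\mathrm{can}}\to\hat M_y$ modulo $\pi^h$. Step 2 provides these
for $h=1$. Let $y'\equiv y\bmod\pi^h$ be the point with
$T(y')=T(y)+\pi^hc$. Modulo $\pi^{h+1}$, the matrix of
$\hsig^*\alpha:\cH(M^{\mathrm{can}})\to\cH(E_{y'})$ is
$$
\beta(y')\,\hsig(\alpha)=(1-\pi^h\Upsilon(c))\,\beta(y)\,\hsig(\alpha),
$$
by \eqref{eq:beta}. It lies in $P$ modulo $\pi^h$. Since $P$ is smooth and
$E$ is versal, we can choose $c$ so that it lies in $P$ modulo $\pi^{h+1}$.
By Lemma \ref{lem:step}, $\alpha$ then lifts to an isomorphism with
$\hat M_{y'}$ modulo $\pi^{h+1}$. In the limit we obtain $x\in S(R)$ with
$\hat M_x\simeq M^{\mathrm{can}}$. We change the frame by an element of
$P(R)$ so that it agrees at $x$ with the frame of $M^{\mathrm{can}}$.

\emph{Step 4: endomorphisms.} An endomorphism $a$ of $M_0$ satisfies
$az^\mu=z^\mu\hsig(a)$. So it is block diagonal with entries in
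$\FF_{\hq}[[z]]$. The same matrix is an endomorphism of $M^{\mathrm{can}}$,
and hence $[a]$ is obtained by putting $z=\pi+\eps$. Since
$\phi^*M^{\mathrm{can}}=M^{\mathrm{can}}$, this applies to the matrix
$z^{i\mu}$ of $\htau^i$, which proves (i).

Let $\psi$ be the Frobenius endomorphism of a model of $\bar M_x$ over
$\FF_{\hq^e}$. Then $\psi M_0=\htau^eM_0=z^{e\mu}M_0$. So the eigenvalues of
$\psi$ on the block containing $i$ have $z$-adic valuation $e\mu_i$. The
characteristic polynomials of distinct blocks are therefore coprime. Hence
the projections to the blocks are polynomials in $\psi$ over
$\FF_{\hq}((z))$. This field maps to $K_m$, and (ii) follows.
\end{proof}

\section{Classification of covariant forms}\label{sec:class}

Fix a covariant $\delta$-rational form $f$ of weight $\rho$. Write $f=a/b$,
with $a\in W\otimes B^n_K$ and $0\ne b\in B^n_K$. We denote points of $\cW$
by $[g,w]$, with the relation $[g\gamma,w]=[g,\rho(\gamma)w]$.

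\begin{proposition}\label{prop:local}
Let $x\in S(R)$. There is a meromorphic section $F_x$ of $\cW$ on a polydisc
around $\bar\Pi_x(0)$ such that $f_x=F_x(\Pi_x)$ near the origin. It is
invariant under $[\Gamma_N(x)]$ for large $N$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:submersion} and the implicit function theorem, a
neighbourhood of $\eta_0=0$ is isomorphic to a product $U\times Y$ of
polydiscs, with $U\subset X$, in such a way that $\bar g_x$ is the first
projection. Apply $\phi^i$ to the coefficients and use \eqref{eq:Pi}. This
identifies a neighbourhood of $\eta=0$ with $\mathcal U\times\mathcal Y$,
where
$$
\mathcal U=\prod_i\Phi_i(x)U^{\phi^i},\qquad \mathcal Y=\prod_iY^{\phi^i},
$$
and $\bar\Pi_x$ becomes the first projection. Consider the meromorphic
section $\tilde f=[\Pi_x,f_x]$ of the pullback of $\cW$.

By Lemma \ref{lem:crystal}(i), the sets $[\Gamma_N(x)]$ shrink to the
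identity as $N$ grows. Take $N$ so large that $[\Gamma_N(x)]$ preserves $U$
and Proposition \ref{prop:lift} applies. Let $u\in\Gamma_N(x)$. Since $u$
commutes with $\htau$, we have $[u]\Phi_i(x)=\Phi_i(x)\phi^i([u])$. So $[u]$
preserves $\mathcal U$.

Let $y'=(\xi,c')$ and $y=([u]\xi,c)$ be $K$-points of $U\times Y$, regarded
as elements of $\Delta_x$. Then
$$
\gamma=g_x(y)^{-1}\,[u]\,g_x(y')\in P(K).
$$
This is the matrix attached to $u$ viewed as a morphism
$\bar M_{y'}\to\bar M_y$. By Proposition \ref{prop:lift} it comes from a
prime-to-$\fp$ isogeny $E_y\to E_{y'}$. Put
$\nabla\gamma=(\phi^i\gamma)_i$. If $b(y)b(y')\ne0$, covariance gives
$f(y)=\rho(\nabla\gamma)f(y')$. By \eqref{eq:Pi}, the values of $\Pi_x$ at
the jets of $y$ and $y'$ satisfy $\Pi_x(y)\nabla\gamma=[u]\Pi_x(y')$. Hence
$\tilde f(y)=[u]\tilde f(y')$.

Now clear denominators and apply Lemma \ref{lem:dense} to the variables
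$(\xi,c,c')$. We obtain the identity
$$
\tilde f([u]\boldsymbol\xi,\mathbf c)
=[u]\,\tilde f(\boldsymbol\xi,\mathbf c')
\qquad\text{on }\mathcal U\times\mathcal Y\times\mathcal Y .
$$
The case $u=1$ shows that $\tilde f$ is the pullback of a section $F_x$ on
$\mathcal U$. The general case shows that $F_x$ is invariant.
\end{proof}

The germ of $F_x$ is unique, by Lemma \ref{lem:submersion}. Let
$o=(P,\dots,P)\in X^{n+1}$. Let $U^-\subset G$ be the group of block lower
unipotent matrices, and let $P^+\subset P$ be the group of block upper
triangular matrices. The product map $U^-\times P^+\to G$ is an open
immersion. The variety $U^-$ is an affine space, and $\lambda$ acts on it by
conjugation with strictly positive weights.

\begin{proposition}\label{prop:algebraic}
Let $x$ be as in Proposition \ref{prop:CL}. Then $\bar\Pi_x(0)=o$, and $F_x$
is the germ of a rational section of $\cW$.
\end{proposition}

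\begin{proof}
The first claim holds because $\Phi_i(x)\in P(K)$. Write $F_x=h/h'$, where
$h$ is the germ of a holomorphic section and $h'$ that of a holomorphic
function. The group $P$ fixes $o$ and acts algebraically on jets of every
finite order at $o$. So the condition $(\gamma h)h'=h(\gamma h')$ on formal
germs is Zariski closed in $\gamma\in P$. It holds on $[1+z^NA[\psi]]$. By
Lemma \ref{lem:A} and Proposition \ref{prop:CL}(ii), it holds on
$\lambda(K^\times)$.

Regard $F_x$ as a $W$-valued meromorphic function near the identity of
$G^{n+1}$. Let $H$ be its restriction to $(U^-)^{n+1}$. This is well defined
because $U^-\to X$ is a submersion. Write $c\cdot v$ for the conjugate of $v$
by $\lambda(c)$. Invariance under $\lambda(c)$ says that
\begin{equation}\label{eq:homog}
H(c\cdot v)=\rho(\lambda(c),\dots,\lambda(c))\,H(v).
\end{equation}
Choose a basis of $W$ consisting of eigenvectors for $\lambda$. Write a
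nonzero component of $H$ as a quotient $\alpha/\alpha'$ of power series. Then
for some integer $w$,
$$
\alpha(c\cdot v)\,\alpha'(v)=c^w\,\alpha(v)\,\alpha'(c\cdot v)
\qquad\text{for all }c\in K^\times.
$$
Let $\alpha_0$ and $\alpha_0'$ be the parts of $\alpha$ and $\alpha'$ of
lowest weight. They are polynomials, because all the weights are positive.
Comparing the lowest powers of $c$ gives $\alpha_0\alpha'=\alpha\alpha_0'$.
Hence $H$ is rational.

The formula $F(v\gamma)=\rho(\gamma)^{-1}H(v)$, for $\gamma\in(P^+)^{n+1}$,
now defines a rational map on $G^{n+1}$. It agrees with $F_x$ near the
identity. Since $P$ is connected, it is equivariant for all of $P^{n+1}$.
\end{proof}

The maps $\Pi_y$ at points of different residue discs cannot be compared
directly. We get around this by expressing the rationality of $F_y$ through
the vanishing of global functions on $J^nS$.

\begin{proposition}\label{prop:propagate}
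For every $y\in S(R)$, the section $F_y$ is the germ of a rational section of
$\cW$.
\end{proposition}

\begin{proof}
Let $x$ be as in Proposition \ref{prop:CL}. The variety $X$ is a locally
closed orbit in a Grassmannian. So we can write $F_x=h_0/h_0'$, with
$$
h_0\in H^0(X^{n+1},\cW\otimes\mathcal L),\qquad
0\ne h_0'\in H^0(X^{n+1},\mathcal L),
$$
for an ample homogeneous line bundle $\mathcal L$. We regard these sections
as regular functions on $G^{n+1}$. The $G$-translates of the pair
$(h_0,h_0')$ span a finite dimensional $K$-vector space $\Sigma$. Consider
the $K$-linear map
$$
\kappa:\Sigma\longrightarrow W\otimes B^n\langle\eta\rangle_K,\qquad
\kappa(h,h')=\ft(b)\,h(\Pi)-\ft(a)\,h'(\Pi).
$$
Using the monomials in $\eta$, we represent $\kappa$ by a matrix over
$B^n_K$ with $\dim\Sigma$ columns and infinitely many rows. Its
specialization $\kappa_y$ at $\nabla y$ has a nonzero kernel if and only if
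all the maximal minors vanish at $y$.

We have $\kappa_x(h_0,h_0')=0$, since this holds near $\eta=0$. Let
$y\in\Delta_x$. By \eqref{eq:recentre}, the translate of $(h_0,h_0')$
obtained by composing with left multiplication by $g_x(y)$ lies in the kernel
of $\kappa_y$. So the maximal minors vanish on $\Delta_x$, and hence they are
zero in $B^n_K$.

Thus for \emph{every} $y\in S(R)$ there is a nonzero pair $(h,h')\in\Sigma$
with
$$
b_y\,h(\Pi_y)=a_y\,h'(\Pi_y).
$$
By Lemma \ref{lem:submersion}, a nonzero section has nonzero pullback under
$\Pi_y$. As $b_y\ne0$, this shows that $h'\ne0$ and that $F_y=h/h'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Corollary \ref{cor:easy} the map is well defined and injective. Let $f$ be
covariant, and let $y\in S(R)$ lift a supersingular point. By Propositions
\ref{prop:propagate} and \ref{prop:local}, $F=F_y$ is a rational section
invariant under $[\Gamma_N(y)]$. Its stabilizer in $G$ is Zariski closed, so
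$F$ is $G$-invariant by Proposition \ref{prop:ss}. Now \eqref{eq:Pi} gives
$$
f_y=F(\Pi_y)=F(\Phi_0,\dots,\Phi_n)_y .
$$
Hence $f=F(\Phi_0,\dots,\Phi_n)$.

If $F$ is regular, then clearly $f\in W\otimes B^n_K$. Conversely, suppose
that $f\in W\otimes B^n_K$. Corollary \ref{cor:easy}, applied at the point
$x$ of Proposition \ref{prop:CL}, shows that $F$ is regular at $o$. So the
polar locus of $F$ is a closed $G$-stable subset that does not contain $o$.
But every geometric $G$-orbit in $X^{n+1}$ has $o$ in its closure. Indeed, a
general element of $G$ moves all $n+1$ coordinates of a given point into the
open set $U^-P/P$, and $\lambda(c)$ contracts this set to the base point as
$c\to0$. Hence the polar locus is empty.

Finally, a regular invariant section is determined by its restriction $H$ to
$(U^-)^{n+1}$. By \eqref{eq:homog} the components of $H$ are polynomials of
prescribed weights, so they lie in a finite dimensional space.
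\end{proof}

\section{Drinfeld modules and the quotient by isogenies}\label{sec:appl}

\subsection{The standard families}
Let $A=\FF_q[t]$, and let $V\in\Mat_d(\FF_q)$ be a nilpotent Jordan matrix.
Let $S$ be the $\pi$-adic completion of $\Mat_d^{s-1}\times\GL_d$ over $R$,
and let $E/S$ be given by \eqref{eq:standard}.

\begin{proposition}\label{prop:standard}
The family $E/S$ has rank $r=ds$, is versal, and has a supersingular point.
\end{proposition}

\begin{proof}
Let $\mathbf x$ be the column of coordinate functions on $E$. The entries of
$\mathbf x,\tau\mathbf x,\dots,\tau^{s-1}\mathbf x$ form a basis of $M$. So
the column $\mathbf y$ formed from $\tau\mathbf x,\dots,\tau^s\mathbf x$ is a
horizontal basis of $D$. Put $\mathbf A=(A_1,\dots,A_s)$ and
$Z=t-\theta(t)-V$. Then $Z\mathbf x=\mathbf A\mathbf y$. Hence
$\omega\subset\cH$ is generated by the entries of
$$
\eps^m\mathbf x=\Xi\,\mathbf A\mathbf y,\qquad\text{where }
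\Xi=\eps^mZ^{-1}\in\Mat_d(R_m).
$$

The space $\Lie G/\Lie P$ consists of the maps $\omega\to\cH/\omega$ induced
by endomorphisms of $\cH$. The connection sends the tangent vector
$\mathbf A'$ to the map $\eps^m\mathbf x\mapsto\Xi\mathbf A'\mathbf y$. On
the other hand, at a closed point an endomorphism of $\cH$ has the form
$\mathbf y\mapsto g\mathbf y$ with $g\in\Mat_r(k[t])$. It induces the map
$\eps^m\mathbf x\mapsto\Xi\mathbf Ag\mathbf y$. Division by the monic
polynomial $Z$ gives $\mathbf Ag=Zg'+\mathbf A'$, with $\mathbf A'$ constant
in $t$. Since $\Xi Z=\eps^m=0$, this proves versality.

Let $\varphi'$ be a supersingular Drinfeld module of rank $s$ over $k$.
Consider the point of $\bar S$ with $\varphi_E(t)=\varphi'(t)+V$. Over a
suitable finite field the Frobenius of $\varphi'$ is $\tau^e=\varphi'(a)$,
with $a\in A$. The matrix $V$ commutes with $\varphi'(t)$. So for a power
$Q\ge d$ of $q$ we have $\varphi_E(t^Q)=\varphi'(t^Q)$, and therefore
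$\varphi_E(a^Q)=\tau^{eQ}$. This point is supersingular.
\end{proof}

\begin{remark}
In these families every $\pi$-formal isogeny $u$ between two fibres over $R$
is a polynomial in $\tau$. So the notion of covariance is the same if one
allows only algebraic isogenies. Indeed, the top nonzero coefficient $u_e$ of
$u\bmod\pi^h$ satisfies $u_eA_s^{(q^e)}=A_s'u_e^{(q^s)}$, where $A_s$ and
$A_s'$ are the leading coefficients of the two fibres. Hence $u_e$ is not
divisible by $\pi$, and the degree does not depend on $h$.
\end{remark}

\subsection{Covariant forms of Drinfeld modules}
Here $m=1$, $G=\GL_r$ and $X=\mathbb P^{r-1}$.

\begin{proof}[Proof of Theorem \ref{thm:drinfeld}]
A regular section of weight $\det(\gamma_0)^\ell\prod\chi(\gamma_i)^{-w_i}$
has the form
$$
F(g_0,\dots,g_n)=\det(g_0)^{-\ell}\,\tilde F(g_0e_1,\dots,g_ne_1),
$$
where $\tilde F$ is regular on $(\mathbb A^r\setminus0)^{n+1}$ and homogeneous
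of degree $w_i$ in the $i$-th vector. As $r\ge2$, the function $\tilde F$ is
a polynomial. The section is $G$-invariant exactly when
$\tilde F(gv)=\det(g)^\ell\tilde F(v)$.

By Theorem \ref{thm:main}, $I^n$ is therefore the ring of
$\mathrm{SL}_r$-invariant polynomials in $n+1$ vectors. In every
characteristic, this ring is generated by the $r\times r$ determinants
subject to the Pl\"ucker relations, and it has a basis of standard monomials
indexed by rectangular semistandard tableaux \cite{DP}. The theorem follows.
\end{proof}

\begin{remark}
Let $A=\FF_q[z]$ and $r\ge2$. The functions $f_1,\dots,f_{r-1}$ of
\cite[Section 9]{PS1} are the coordinates of a class
$\partial\Psi_1\in\Ext_A(E,\hat{\mathbb G}_a)=\cH/\omega$. This class is the
pushout of the extension $J^1E\to E$ along the character $\Psi_1$ of its
kernel that has derivative $1$. An isogeny with matrix $\gamma$ multiplies
$\Psi_1$ by $\phi(\chi(\gamma))$. So $\partial\Psi_1$ is covariant of order
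$\le1$, with weight $\chi(\gamma_1)^{-1}\gamma_0$ on $K^r/Ke_1$. For this
weight $H^0(X^2,\cW)^G=\End(K^r)^G=K$. Hence $(f_1,\dots,f_{r-1})$ is a
constant multiple of $\Phi e_1\bmod\omega$, and up to scalars there is no
other covariant form of this weight.
\end{remark}

\subsection{The function field of the quotient}

\begin{proof}[Proof of Theorem \ref{thm:quotient}]
(1) The isomorphism is Theorem \ref{thm:main} for the trivial weight. The
definition of $P$ gives $\dim X=\sum_{i<j}(\mu_i-\mu_j)$. An element of
$G(\bar K)$ acts trivially on $X$ if and only if all its conjugates lie in
$P$. Looking at the $(r,1)$ entries of the conjugates, we see that this
happens if and only if it is scalar modulo $\eps^{\mu_1-\mu_r}$. So the
kernel of the action has codimension $(r^2-1)(\mu_1-\mu_r)$ in $G$.

This kernel is the intersection of the stabilizers of finitely many points.
Hence, for large $n$, a general orbit in $X^{n+1}$ has dimension
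$(r^2-1)(\mu_1-\mu_r)$. By Rosenlicht's theorem \cite{Ros}, the transcendence
degree of the field of invariants is the codimension of a general orbit.

(2) Now $m=d$, and $X$ is the Weil restriction of $\mathbb P^{r-1}$ from
$K_d$ to $K$. Let $\xi_0,\dots,\xi_{r+1}\in X$ be in general position. A
unique projective transformation over $K_d$ takes $\xi_0,\dots,\xi_r$ to the
standard projective frame. It takes $\xi_{r+1}$ to a point
$(1:j_1:\dots:j_{r-1})$. Let $\mathbf J(\xi_0,\dots,\xi_{r+1})$ be the tuple
of the coefficients of $1,\eps,\dots,\eps^{d-1}$ in $j_1,\dots,j_{r-1}$.

The group $G$ has a dense orbit on $X^{n+1}$ for $n\le r$. For $n>r$, the map
$$
(\xi_0,\dots,\xi_n)\longmapsto
\Big((\xi_0,\dots,\xi_r),\
\big(\mathbf J(\xi_i,\dots,\xi_{i+r+1})\big)_{0\le i\le n-r-1}\Big)
$$
is birational onto $X^{r+1}\times\mathbb A^{d(r-1)(n-r)}$, because the points
$\xi_{r+1},\dots,\xi_n$ can be recovered one at a time. It is equivariant
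when $G$ acts trivially on the affine space. So the coordinates of this
affine space freely generate $K(X^{n+1})^G$.

Put $\xi_i=\Phi_iP$ and $\mathbf j=\mathbf J(\xi_0,\dots,\xi_{r+1})$. We have
$\phi(\Phi_i)=\Phi^{-1}\Phi_{i+1}$, and $\mathbf J$ is invariant and defined
over $\FF_q$. Hence $\phi^i(\mathbf j)=\mathbf J(\xi_i,\dots,\xi_{i+r+1})$,
which proves (2).

(3) An isomorphism of filtered isocrystals takes $\xi_i(x)$ to $\xi_i(y)$ for
all $i$, and so gives $\mathbf j(x)=\mathbf j(y)$. Conversely, suppose that
$\mathbf j(x)=\mathbf j(y)$. Then some $g\in\GL_r(K_d)$ takes $\xi_i(x)$ to
$\xi_i(y)$ for $0\le i\le r+1$. In particular $g$ preserves $\omega=\xi_0$.
Both $g\Phi(x)$ and $\Phi(y)\phi(g)$ take $\phi(\xi_i(x))$ to $\xi_{i+1}(y)$
for $0\le i\le r$. These points form a projective frame, so
$$
g\,\Phi(x)=c\,\Phi(y)\,\phi(g)\qquad\text{for some }c\in K_d^\times.
$$

At every point of $S(R)$, the element $\det\Phi\bmod\eps$ has valuation $d$.
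To see this, use the lift $\eps^\mu\beta$ of $\htau$ in the proof of Lemma
\ref{lem:crystal}. Modulo $\eps$, the determinant of the $i$-th approximation
is then a unit times $(\pi-\pi^{\hq^{\,i+1}})^d$. Taking determinants above,
we get $c\bmod\eps\in R^\times$.

Since $k$ is algebraically closed, the map $a\mapsto\phi(a)/a$ is surjective
on $R^\times$, and $\phi-1$ is surjective on $K$. Successive approximation in
$\eps$ now gives $a\in K_d^\times$ with $c=\phi(a)/a$. Then $ag$ is an
isomorphism of filtered isocrystals.
\end{proof}

\end{document}
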